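\documentclass[11pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\p}{\partial}
\newcommand{\Ge}{\epsilon}
\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Jcal}{\mathcal{J}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Bb}{\mathbf{b}}
\newcommand{\Bc}{\mathbf{c}}
\newcommand{\Be}{\mathbf{e}}
\newcommand{\Bg}{\mathbf{g}}
\newcommand{\Bh}{\mathbf{h}}
\newcommand{\Bn}{\mathbf{n}}
\newcommand{\Bp}{\mathbf{p}}
\newcommand{\Bq}{\mathbf{q}}
\newcommand{\Br}{\mathbf{r}}
\newcommand{\Bu}{\mathbf{u}}
\newcommand{\Bv}{\mathbf{v}}
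\newcommand{\Bw}{\mathbf{w}}
\newcommand{\Bx}{\mathbf{x}}
\newcommand{\BF}{\mathbf{F}}
\newcommand{\BH}{\mathbf{H}}
\newcommand{\BT}{\mathbf{T}}
\newcommand{\BU}{\mathbf{U}}
\newcommand{\BGG}{\mathbf{\Gamma}}
\newcommand{\Bpsi}{\boldsymbol{\psi}}
\newcommand{\Bphi}{\boldsymbol{\varphi}}
\newcommand{\hatna}{\widehat{\nabla}}
\newcommand{\tO}{\widetilde{\Omega}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{A short proof of the characterization of stress concentration between closely spaced hard inclusions in two-dimensional linear elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The stress between two hard inclusions at distance $\epsilon$ can be as large as $\epsilon^{-1/2}$. Kang and Yu showed that, up to a field with bounded gradient, the displacement is a linear combination of three explicit singular functions. We give a short, self-contained proof of their theorem, both in a bounded domain and in the free space. The relative motion of the inclusions is found from an orthogonality relation, and the remainder is then bounded by one weighted energy inequality. No iteration and no corrected auxiliary function is needed. The proof also shows that the logarithmic errors in the coefficients of the original theorem can be taken to be zero. Finally, we recover the optimality of the rate $\epsilon^{-1/2}$ for two equal disks, and under shear loading we obtain it for all Lam\'e constants.
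\end{abstract}

\tableofcontents

\section{Introduction}

A thin layer of elastic material between two hard inclusions has to absorb their relative motion, and so it may carry a very large stress. For the scalar model of anti-plane elasticity, the gradient in the layer is of order $\Ge^{-1/2}$, where $\Ge$ is the distance between the inclusions \cite{AKL,Yun}, and its singular part is a multiple of the gradient of an explicit function \cite{ACKLY}.

For the two-dimensional Lam\'e system, the upper bound $\Ge^{-1/2}$ is due to Bao, Li and Li \cite{BLL}, who developed the energy iteration of \cite{LLBY}. Kang and Yu \cite{KY} then identified the singular part. They constructed three singular functions $\Bq_j$ and proved that the displacement has the form
\begin{equation}\label{KYform}
\Bu=\Bb-\sum_{j=1}^3(\Kcal_j+s_j)\Bq_j .
\end{equation}
Here $\nabla\Bb$ is bounded, the $\Kcal_j$ are certain bounded functionals of the data, and $s_j=O(\tau\sqrt\Ge\,|\ln\Ge|)$, where $\tau\ge0$ measures the asymmetry of the gap. They deduced upper and lower bounds for $\nabla\Bu$ and showed that the rate $\Ge^{-1/2}$ is attained. Their proof combines a detailed study of $\Bq_j$ on the boundaries of the inclusions with the gradient estimates of \cite{BLL}. Lower bounds and asymptotic formulas in more general settings were later obtained by Li \cite{Li}, Li and Xu \cite{LX}, and Dong, Li, Teng and Zhang \cite{DLTZ}. These works also rest on the energy iteration, and the last two add correction terms to the auxiliary functions of \cite{BLL}. For recent results on cavities and on inclusions of finite stiffness, see \cite{LZ}.

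Our aim is a short proof of \eqref{KYform}, with the same $\Bq_j$ and $\Kcal_j$ as in \cite{KY}, and with $s_j=0$. We first determine the relative motion of the inclusions, using energies only. This motion turns out to be small enough that its linear interpolation across the gap approximates $\Bu$ with an error of bounded gradient. To prove the bound we test the equation once against a rational weight. The singular functions enter only at the end, through the leading term of their gradients. The tools taken for granted are Green's formulas, Korn's inequality and the classical local estimates for elliptic systems. No estimate from \cite{KY}, \cite{BLL} or their sequels is used.

Several ingredients have earlier sources. Linear interpolation across the gap goes back to Keller \cite{Keller}, and the fact that it leaves an error of bounded energy is in \cite{BLL}. The $3\times3$ system for the relative motion is that of \cite{KY}. The weighted identity is the one behind Agmon's decay estimates \cite{Agmon}, and weighted norms are a traditional tool for thin ligaments \cite{MNP}. For disks we adapt the idea, due to Yun \cite{Yun} in the scalar case, of pairing the solution with a singular function.

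Section \ref{sec:prob} contains the setting and the a priori estimates, and section \ref{sec:sing} the computation of $\nabla\Bq_j$. The main theorems are stated and proved in section \ref{sec:main}. Section \ref{sec:disk} treats disks. Statement numbers in \cite{KY} refer to its arXiv version.

We always assume that $\Ge$ is sufficiently small. Both $A\lesssim B$ and $A=O(B)$ mean $|A|\le CB$, with $C$ independent of $\Ge$ and, unless stated otherwise, of the data. We write $A\approx B$ if $A\lesssim B\lesssim A$.

\section{Formulation of the problem and preliminaries}\label{sec:prob}

We set up the boundary value problem and the free space problem in a common notation, so that one proof covers both.

\subsection{The Lam\'e system with two hard inclusions}

Let $D_1,D_2\subset\Rbb^2$ be bounded simply connected domains of fixed shapes at distance $\Ge>0$, with $C^{3,\sigma}$ boundaries, $0<\sigma\le1$. Put $D=D_1\cup D_2$ and $D^e=\Rbb^2\setminus\overline D$. Let $\mu>0$ and $\lambda+\mu>0$, and set
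$$
\Cbb A=\lambda(\tr A)I+\mu(A+A^T),\qquad \hatna\Bu=\tfrac12(\nabla\Bu+\nabla\Bu^T),\qquad \Lcal\Bu=\nabla\cdot\Cbb\hatna\Bu,
$$
where $(\nabla\Bu)_{jk}=\p_ku_j$. The traction is $\p_\nu\Bu=(\Cbb\hatna\Bu)\Bn$. On $\p D$ it is computed from outside, and $\Bn$ points out of $D$. We write $\Bx=(x,y)$ and $\Bx^\perp=(-y,x)$. The rigid motions are spanned by $\Psi_1=\Be_1$, $\Psi_2=\Be_2$ and $\Psi_3=\Bx^\perp$. That the inclusions are hard means that, for some unknown rigid motions $\Bpsi_i$,
\begin{equation}\label{hard}
\Bu=\Bpsi_i\ \text{ in }D_i,\qquad \int_{\p D_i}\p_\nu\Bu\cdot\Psi_j=0\qquad(i=1,2,\ j=1,2,3).
\end{equation}
The Kelvin matrix is
$$
\BGG(\Bx)=\alpha_1\ln|\Bx|\,I-\alpha_2\frac{\Bx\otimes\Bx}{|\Bx|^2},\qquad
\alpha_1-\alpha_2=\frac1{2\pi(\lambda+2\mu)},\quad \alpha_1+\alpha_2=\frac1{2\pi\mu},
$$
and $\Scal$, $\Dcal$ denote the associated single and double layer potentials.

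\medskip\noindent\emph{The boundary value problem.}
Let $\Omega\supset\overline D$ be a fixed bounded $C^{1,\gamma}$ domain, $0<\gamma<1$, with $\dist(D,\p\Omega)\gtrsim1$, and let $\tO=\Omega\setminus\overline D$. The solution $\Bu\in H^1(\Omega)$ satisfies \eqref{hard} and
\begin{equation}\label{bvp}
\Lcal\Bu=0\ \text{ in }\tO,\qquad \Bu=\Bg\ \text{ on }\p\Omega .
\end{equation}
For this problem we put $\BH=\Dcal_{\p\Omega}[\Bg]-\Scal_{\p\Omega}[\p_\nu\Bu]$ in $\Omega$, and $N=\|\Bg\|_{C^{1,\gamma}(\p\Omega)}$.

\medskip\noindent\emph{The free space problem.}
Here $\BH$ is a given solution of $\Lcal\BH=0$ in $\Rbb^2$. The solution $\Bu\in H^1_{\rm loc}(\Rbb^2)$ satisfies \eqref{hard} and
\begin{equation}\label{free}
\Lcal\Bu=0\ \text{ in }D^e,\qquad \Bu-\BH=O(|\Bx|^{-1})\ \text{ as }|\Bx|\to\infty .
\end{equation}
(Decay conditions at infinity are not required to be uniform in $\Ge$.) We fix a disk $B\supset\overline D$ with $\dist(D,\p B)\gtrsim1$, put $N=\|\BH\|_{H^1(B)}$, and take for $\Omega$ a slightly smaller concentric disk.

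\medskip
In both cases we fix a neighborhood $\Omega_0$ of $\overline D$ and a cutoff $\chi\in C_c^\infty(\Omega)$ equal to $1$ on $\Omega_0$, with $\dist(D,\p\Omega_0)\gtrsim1$, $\dist(\supp\chi,\p\Omega)\gtrsim1$ and $\|\chi\|_{C^2}\lesssim1$.

\subsection{Geometry of the narrow region}

The assumptions are those of \cite{KY}. The distance $\Ge$ is attained at a single pair of points, and away from this pair the inclusions stay a fixed distance apart. At these points the boundaries have curvatures $\kappa_i=1/r_i>0$. The center $\Bc_i$ of the osculating circle lies in $D_i$, at a fixed distance from $\p D_i$.

Let $\kappa=(\kappa_1+\kappa_2)/2$, and define $a>0$ by $\sum_i(r_i^2+a^2)^{1/2}=r_1+r_2+\Ge$. Then
$$
\Ge=\kappa a^2+O(a^4),\qquad a\approx\sqrt\Ge .
$$
We choose coordinates in which $\Bc_i=((-1)^i(r_i^2+a^2)^{1/2},0)$. The points $\Bp_i=((-1)^ia,0)\in D_i$ are then mirror images of each other in both osculating circles. For a small fixed $L$, the facing boundaries are graphs $x=-f_1(y)$ and $x=f_2(y)$ over $|y|<2L$, with $f_i>0$ and $f_i'=\kappa_iy+O(y^2)$. Set
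$$
\Pi=\{-f_1(y)<x<f_2(y),\ |y|<L\},\quad d=f_1+f_2,\quad d_0=\kappa(a^2+y^2),\quad \delta=a^2+|\Bx|^2 .
$$
We take $L$ so small that $\Pi$ lies well inside $\Omega_0$. By Taylor's formula, with a bounded constant $\omega$,
\begin{equation}\label{taylor}
d=d_0+\omega y^3+O(a^4+|y|^{3+\sigma})=d_0+O(d_0^{3/2}).
\end{equation}
The function $\delta$ measures the local thickness of $\tO$. Indeed,
\begin{equation}\label{geom}
|x|\le d\approx d_0\approx\delta\ \text{ in }\Pi,\qquad \delta\gtrsim1\ \text{ in }D^e\setminus\Pi,\qquad \int_{\tO}\delta^{-1}\lesssim1,
\end{equation}
and $\dist(\cdot,D_1)+\dist(\cdot,D_2)\gtrsim\delta$ in $\tO$.

\subsection{Standard inequalities}

Korn's inequality \cite{OSY} states that if $G$ is a bounded Lipschitz domain and $\Bv\in H^1(G)$, then $\|\Bv-\Br\|_{H^1(G)}\le C_G\|\hatna\Bv\|_{L^2(G)}$ for some rigid motion $\Br$. We never apply it on a thin domain. If $G=\Omega$ and $\Bv$ vanishes in $D_1$, in $D_2$ or on $\p\Omega$, then the right-hand side controls $\Br$ as well, so that
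\begin{equation}\label{korn}
\|\Bv\|_{H^1(\Omega)}\lesssim\|\hatna\Bv\|_{L^2(\Omega)} .
\end{equation}
If $\Bv=0$ in $D$, then $\int|\Bv|^2dx\le d^2\int|\p_1\Bv|^2dx$ on each horizontal section of $\Pi$. With \eqref{geom} and \eqref{korn} this gives
\begin{equation}\label{hardy}
\|\Bv/\delta\|_{L^2(\tO)}\lesssim\|\hatna\Bv\|_{L^2(\Omega)}\qquad\text{if }\Bv=0\text{ in }D .
\end{equation}

Let $\Bx_0\in\tO$, and let $Q$ be the disk with center $\Bx_0$ and radius $r=c\,\delta(\Bx_0)$, where $c$ is small and fixed. Then $\delta\approx\delta(\Bx_0)$ in $Q$, and $Q$ meets at most one of the curves that form $\p\tO$. The classical interior and boundary $C^{1,\gamma}$ estimates \cite{ADN,GM}, rescaled to $Q$, give for $\Bw\in H^1(\tO)$
\begin{equation}\label{local}
|\nabla\Bw(\Bx_0)|\lesssim r^{-2}\|\Bw\|_{L^2(Q\cap\tO)}+r\|\Lcal\Bw\|_{L^\infty(Q\cap\tO)}+r^{-1}\|\Bw\|_{C^{1,\gamma}(Q\cap\p\tO)} .
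\end{equation}

\subsection{The exterior problem and a priori estimates}

Let $X=\{\Bv\in H^1_{\rm loc}(\Rbb^2):\hatna\Bv\in L^2(\Rbb^2)\}$ and $X_0=\{\Bv\in X:\Bv=0\text{ in }D\}$. Put
$$
\Ecal(\Bv,\Bw)=\int_{\Rbb^2}\Cbb\hatna\Bv:\hatna\Bw,\qquad \Ecal[\Bv]=\Ecal(\Bv,\Bv)\approx\|\hatna\Bv\|^2_{L^2(\Rbb^2)} .
$$
If $\Bv\in X$ and $|\Bv|+|\Bx||\nabla\Bv|=O(|\Bx|^{-1})$ at infinity, then $\int\det\nabla\Bv=0$. With $\rot\Bv=\p_1v_2-\p_2v_1$, it follows that
\begin{equation}\label{divrot}
\Ecal[\Bv]=\int\mu|\nabla\Bv|^2+(\lambda+\mu)(\Div\Bv)^2=\int(\lambda+2\mu)(\Div\Bv)^2+\mu(\rot\Bv)^2 .
\end{equation}

By Korn's inequality on large disks, $(X_0,\Ecal)$ is a Hilbert space. Orthogonal projection therefore gives a unique $\Bh_j\in X$, $j=1,2,3$, such that
\begin{equation}\label{hj}
\Bh_j=\tfrac{(-1)^i}2\Psi_j\ \text{ in }D_i,\qquad \Ecal(\Bh_j,\Bv)=0\ \text{ for all }\Bv\in X_0 .
\end{equation}
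In particular $\Lcal\Bh_j=0$ in $D^e$.

\begin{lemma}\label{green}
Let $\Bw\in X\cap C^1(\overline{D^e})$ satisfy $\Lcal\Bw=0$ in $D^e$ and $\int_{\p D}\p_\nu\Bw\cdot\Psi_k=0$ for $k=1,2,3$. Then
$$
\int_{D^e}\Cbb\hatna\Bw:\hatna\Bv=-\int_{\p D}\p_\nu\Bw\cdot\Bv\qquad\text{for all }\Bv\in X .
$$
\end{lemma}

\begin{proof}
On $G_R=\{R<|\Bx|<2R\}$, choose a rigid motion $\Br_R$ with $\|\Bv-\Br_R\|_{L^2(G_R)}\le CR\|\hatna\Bv\|_{L^2(G_R)}$. Let $\chi_R$ be a cutoff that falls from $1$ to $0$ across $G_R$, with $|\nabla\chi_R|\le C/R$. The formula holds for the compactly supported field $\Bv_R=\chi_R(\Bv-\Br_R)$. For large $R$ its right-hand side is the same for $\Bv_R$ as for $\Bv$, and $\|\hatna(\Bv_R-\Bv)\|_{L^2}\le C\|\hatna\Bv\|_{L^2(|\Bx|>R)}\to0$.
\end{proof}

The lemma shows that our $\Bh_j$ are those of \cite{KY}. There the exterior solution is selected by requiring it to equal, at infinity, a rigid motion plus $\sum_k\p_k\BGG\,A\Be_k+O(|\Bx|^{-2})$, with $A$ symmetric. Integrate its traction against a rigid motion $\Psi$ over a large circle. The dipole term contributes $-A:\nabla\Psi=0$, and the last term has stress $O(|\Bx|^{-3})$. So the lemma applies to that solution and gives \eqref{hj}.

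\begin{lemma}\label{apriori}
In both problems, $\BU=\Bu-\BH$ extends to an element of $X$ satisfying
\begin{equation}\label{weak}
\Ecal(\BU,\Bv)=-\int_{\p D}\p_\nu\Bu\cdot\Bv\qquad\text{for all }\Bv\in X .
\end{equation}
In particular, $\Ecal(\BU,\Bv)=0$ if $\Bv$ is rigid in each $D_i$. Moreover,
\begin{equation}\label{bounds}
\|\nabla\Bu\|_{L^2(\Omega)}+\|\nabla\Bu\|_{L^\infty(\Omega\setminus\Omega_0)}+\|\chi\BH\|_{C^1}\lesssim N .
\end{equation}
In the free space problem we also have $|\nabla\BH|\lesssim N$ in $\Omega$ and $|\nabla\BU|\lesssim N$ in $\Rbb^2\setminus\Omega_0$.
\end{lemma}

\begin{proof}
For \eqref{bvp}, Green's representation gives $\BU=\Scal_{\p D}[\p_\nu\Bu]$ in $\tO$, since $\Dcal_{\p D_i}[\Bpsi_i]=0$ outside $\overline{D_i}$. This formula extends $\BU$ to $D^e$, and $\BU=O(|\Bx|^{-1})$ by \eqref{hard}. In both problems, interior estimates now give $\nabla\BU=O(|\Bx|^{-2})$, so $\BU\in X$. Since $\Lcal\BH=0$ in $D$, we have $\int_D\Cbb\hatna\BU:\hatna\Bv=-\int_{\p D}\p_\nu\BH\cdot\Bv$, which vanishes for rigid $\Bv$. Hence Lemma \ref{green} applies to $\BU$, and adding the two identities gives \eqref{weak}.

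For \eqref{bvp}, extend $\Bg$ to $\Omega$ so that $\Bg=0$ in $D$ and $\|\Bg\|_{H^1(\Omega)}\lesssim N$. By \eqref{hard}, $\int_\Omega\Cbb\hatna\Bu:\hatna(\Bu-\Bg)=0$. So \eqref{korn}, applied to $\Bu-\Bg$, gives $\|\Bu\|_{H^1(\Omega)}\lesssim N$. Then \eqref{local} gives $|\nabla\Bu|\lesssim N$ in $\overline\Omega\setminus\Omega_0$. The densities that define $\BH$ are thus $O(N)$, and \eqref{bounds} follows.

For \eqref{free}, the bounds on $\BH$ are interior estimates. Since $\Ecal(\BU,\BU+\chi\BH)=0$, \eqref{divrot} gives $\mu\|\nabla\BU\|^2_{L^2(\Rbb^2)}\le\Ecal[\BU]\le\Ecal[\chi\BH]\lesssim N^2$. Interior estimates for $\nabla\BU$ give the remaining bounds.
\end{proof}

\section{Singular functions and their gradients}\label{sec:sing}

This section contains two explicit computations, one for the singular functions and one for the linear interpolation across the gap.

\subsection{The singular functions of Kang and Yu}

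Let $\Bn_i=(\Bx-\Bp_i)/|\Bx-\Bp_i|^2$ and $\BF(\Bx)=\alpha_1\arg(\Bx)\Be_1-\alpha_2x\nabla\arg(\Bx)$. The singular functions of \cite{KY} are
\begin{align*}
\Bq_1&=\big(\BGG(\Bx-\Bp_1)-\BGG(\Bx-\Bp_2)\big)\Be_1+\alpha_2a(\Bn_1+\Bn_2),\\
\Bq_2&=\big(\BGG(\Bx-\Bp_1)-\BGG(\Bx-\Bp_2)\big)\Be_2-\alpha_2a(\Bn_1+\Bn_2)^\perp,\\
\Bq_3&=m_3\sum_{i=1}^2\big(\BF(\Bx-\Bp_i)-\BF(\Bx-\Bc_i)\big)+m_3\alpha_2a(\Bn_1-\Bn_2)^\perp,
\end{align*}
where $m_3=[2\kappa(\alpha_1-\alpha_2)]^{-1}$ and the branch cuts join $\Bp_i$ to $\Bc_i$ inside $D_i$. Put
$$
M_1=\frac{\pi(\lambda+2\mu)}{\kappa a},\quad M_2=\frac{\pi\mu}{\kappa a},\quad M_3=1,\qquad
P_j=\begin{cases}d^{-1}\,\Psi_j\otimes\Be_1&\text{in }\Pi,\\ 0&\text{in }D^e\setminus\Pi.\end{cases}
$$
By \eqref{geom}, $|M_j^{-1}P_j|\lesssim1/a$ for $j=1,2,3$. The main theorems use no property of $\Bq_j$ other than the following.

\begin{lemma}\label{qlemma}
For $j=1,2,3$ we have $\nabla\Bq_j=M_j^{-1}P_j+O(1)$ in $D^e$.
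\end{lemma}

\begin{proof}
Let $z=x+\mathrm iy$, $\zeta=\ln|z+a|-\ln|z-a|$ and, locally, $\eta=\arg(z^2-a^2)$. With $\ell=\ln|\Bx|$ we have $\BGG\Be_1=\alpha_1\ell\Be_1-\alpha_2x\nabla\ell$ and $\BGG\Be_2=(\alpha_1\ell-\alpha_2)\Be_2+\alpha_2x(\nabla\ell)^\perp$. Translation to $\Bp_i$ turns the factor $x$ into $x\pm a$, and the terms containing $\Bn_i$ turn it back into $x$. Thus
\begin{equation}\label{qform}
\begin{gathered}
\Bq_1=\alpha_1\zeta\Be_1-\alpha_2x\nabla\zeta,\qquad \Bq_2=\alpha_1\zeta\Be_2+\alpha_2x(\nabla\zeta)^\perp,\\
\Bq_3=m_3(\alpha_1\eta\Be_1-\alpha_2x\nabla\eta)-m_3\textstyle\sum_i\BF(\Bx-\Bc_i).
\end{gathered}
\end{equation}
The last sum has bounded gradient in $D^e$. By \eqref{geom}, $|x|\lesssim\delta$ in $D^e$, so $|z\pm a|^2=\delta\pm2ax\approx\delta$ there. Hence $|\nabla^k\zeta|+|\nabla^k\eta|\lesssim\delta^{-k/2}$ for $k=1,2$, and $x\nabla^2\zeta$, $x\nabla^2\eta$ are bounded. This proves the lemma outside $\Pi$.

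In $\Pi$, \eqref{taylor} gives $a^2-z^2=d/\kappa+O(\delta^{3/2})$, and so $(a^2-z^2)^{-1}=\kappa/d+O(\delta^{-1/2})$. Since $\p_1\zeta-\mathrm i\p_2\zeta=2a/(a^2-z^2)$ and $\p_2\eta+\mathrm i\p_1\eta=-2z/(a^2-z^2)$, we obtain
$$
\nabla\zeta=\frac{2\kappa a}{d}\Be_1+O(1),\qquad \nabla\eta=-\frac{2\kappa y}{d}\Be_1+O(1).
$$
Up to bounded terms, the gradients of the three fields in \eqref{qform} are therefore
$$
(\alpha_1-\alpha_2)\frac{2\kappa a}{d}\,\Be_1\otimes\Be_1,\qquad
(\alpha_1+\alpha_2)\frac{2\kappa a}{d}\,\Be_2\otimes\Be_1,\qquad
-\frac yd\,\Be_1\otimes\Be_1 .
$$
These are $M_1^{-1}P_1$, $M_2^{-1}P_2$ and $P_3+O(1)$.
\end{proof}

\subsection{Linear interpolation across the gap}

Let $\theta=(-1)^i/2$ in $D_i$, and
$$
\theta=\frac{x+f_1(y)}{d(y)}-\frac12\qquad\text{in }\Pi .
$$
The formula makes sense for $|y|<2L$, and outside $\Pi$ the inclusions are well separated. So a partition of unity extends $\theta$ to a continuous function supported in $\Omega_0$, of class $C^2$ on $\overline{D^e}$, with $C^2$ norm $O(1)$ on $D^e\setminus\Pi$. In $\Pi$ we have
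\begin{equation}\label{dtheta}
d\,\p_1\theta=1,\qquad d\,\p_2\theta=(\tfrac12-\theta)f_1'-(\tfrac12+\theta)f_2'=O(|y|).
\end{equation}
Differentiating again gives $\p_1^2\theta=0$, $\p_1\p_2\theta=-d'/d^2$ and $d\,\p_2^2\theta=-2d'\p_2\theta+O(1)=O(1)$. Thus $|\nabla\theta|\lesssim\delta^{-1}$ and $|\nabla^2\theta|\lesssim\delta^{-3/2}$ in $\tO$. For every rigid motion $\Bpsi$ it follows that
\begin{equation}\label{Ltheta}
|\Lcal(\theta\Bpsi)|\lesssim\delta^{-3/2}|\Bpsi|+\delta^{-1}|\nabla\Bpsi|\qquad\text{in }\tO .
\end{equation}

\section{Stress concentration in a bounded domain and in the free space}\label{sec:main}

In subsection \ref{sub:char} we state two propositions and derive the main theorems from them. The propositions are proved in subsections \ref{sub:int} and \ref{sub:gap}.

\subsection{Characterization of the singular part}\label{sub:char}

Following \cite{KY}, define
$$
\Ical_{jk}=\Ecal(\Bh_j,\Bh_k),\qquad \Jcal_j=\int_{\p D}\p_\nu\Bh_j\cdot\BH=-\Ecal(\Bh_j,\chi\BH),
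$$
and
$$
\Kcal_1=\Jcal_1-\frac{\Ical_{13}}{\Ical_{33}}\Jcal_3,\qquad
\Kcal_2=\Jcal_2-\frac{\Ical_{23}}{\Ical_{33}}\Jcal_3,\qquad
\Kcal_3=\frac{\Jcal_3}{\Ical_{33}} .
$$
For the boundary value problem, $\BH$, $\Jcal_j$ and $\Kcal_j$ carry an additional subscript $\Omega$ in \cite{KY}.

\begin{prop}\label{integrals}
We have $(\Ical_{jk})=\diag(M_1,M_2,0)+O(1)$, $\Ical_{33}\gtrsim1$ and $|\Jcal_j|\lesssim N$.
\end{prop}

\begin{prop}\label{gap}
If $\Bw\in H^1_0(\tO)$ and $\Lcal\Bw\in L^\infty(\tO)$, then $\|\nabla\Bw\|_{L^\infty(\tO)}\lesssim\|\delta\,\Lcal\Bw\|_{L^\infty(\tO)}$.
\end{prop}

The first theorem below contains Theorems 4.6 and 5.1 of \cite{KY}, with $s_j=0$. The second contains Theorems 4.7 and 5.2 there.

\begin{theorem}\label{main}
We have $|\Kcal_j|\lesssim N$ for $j=1,2,3$. The solution of the boundary value problem satisfies
$$
\Bu=\Bb-\sum_{j=1}^3\Kcal_j\Bq_j\ \text{ in }\tO,\qquad \|\nabla\Bb\|_{L^\infty(\tO)}\lesssim\|\Bg\|_{C^{1,\gamma}(\p\Omega)} .
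$$
The solution of the free space problem satisfies
$$
\Bu-\BH=\Bb-\sum_{j=1}^3\Kcal_j\Bq_j\ \text{ in }D^e,\qquad \|\nabla\Bb\|_{L^\infty(D^e)}\lesssim\|\BH\|_{H^1(B)} .
$$
\end{theorem}

\begin{theorem}\label{twosided}
In both problems,
$$
\frac{|\Kcal_1|+|\Kcal_2|+|\Kcal_3|}{\sqrt\Ge}\lesssim\|\nabla\Bu\|_{L^\infty(\tO)}\lesssim\frac N{\sqrt\Ge}.
$$
In the free space problem the same bounds hold for $\|\nabla(\Bu-\BH)\|_{L^\infty(D^e)}$, where the constant in the lower bound may depend on $\BH$ but not on $\Ge$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Write
$$
\Bpsi=\Bpsi_2-\Bpsi_1=\sum_{j=1}^3\beta_j\Psi_j,\qquad \Br=\tfrac12(\Bpsi_1+\Bpsi_2),
$$
so that $\Bu=\Br+\theta\Bpsi$ in $D$.

\emph{Step 1: the relative motion.} The field $\BU+\chi\BH-\Br-\sum_k\beta_k\Bh_k$ belongs to $X_0$, so it is orthogonal to $\Bh_j$. By Lemma \ref{apriori}, $\BU$ is also orthogonal to $\Bh_j$. Hence
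$$
\sum_{k=1}^3\Ical_{jk}\beta_k=-\Jcal_j,\qquad j=1,2,3 .
$$
Divide the third equation by $\Ical_{33}$ and use it to eliminate $\beta_3$ from the other two. Proposition \ref{integrals} gives $|\Kcal_j|\lesssim N$ and
\begin{equation}\label{schur}
M_j\beta_j=-\Kcal_j+O(|\beta_1|+|\beta_2|),\qquad j=1,2,3 .
\end{equation}
Since $M_1,M_2\approx1/a$ are large, the first two relations give $|\beta_1|+|\beta_2|\lesssim aN$. Consequently
\begin{equation}\label{beta}
M_j\beta_j=-\Kcal_j+O(aN),\qquad |\Bpsi|\lesssim N\delta^{1/2},\qquad |\nabla\Bpsi|\lesssim N .
\end{equation}

\emph{Step 2: the remainder.} Let $\Bw=\chi(\Bu-\Br)-\theta\Bpsi\in H^1_0(\tO)$. By \eqref{korn} and \eqref{bounds}, $\|\Bu-\Bpsi_i\|_{H^1(\Omega)}\lesssim N$. Hence $\|\Bu-\Br\|_{H^1(\Omega)}+|\nabla\Br|\lesssim N$. By interior estimates, $\Bu-\Br$ and its gradient are $O(N)$ on $\supp\nabla\chi$, so $\Lcal(\chi(\Bu-\Br))=O(N)$ in $\tO$. By \eqref{Ltheta} and \eqref{beta}, $\Lcal(\theta\Bpsi)=O(N/\delta)$. Proposition \ref{gap} now gives $|\nabla\Bw|\lesssim N$.

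In $\Omega_0$ we have $\Bu=\Br+\theta\Bpsi+\Bw$, and $\nabla(\theta\Bpsi)=\sum_j\beta_jP_j+O(N)$ by \eqref{dtheta} and \eqref{beta}. In $\Omega\setminus\Omega_0$ we have \eqref{bounds}. Therefore
\begin{equation}\label{profile}
\nabla\Bu=\sum_{j=1}^3\beta_jP_j+O(N)\qquad\text{in }\tO .
\end{equation}

\emph{Step 3: the singular functions.} By \eqref{beta}, the bound $|M_j^{-1}P_j|\lesssim1/a$ and Lemma \ref{qlemma},
$$
\beta_jP_j=\big(-\Kcal_j+O(aN)\big)M_j^{-1}P_j=-\Kcal_j\nabla\Bq_j+O(N).
$$
This proves the theorem for the boundary value problem. In the free space problem, $\nabla\BH=O(N)$ in $\Omega$, while outside $\Omega$ both $\nabla\BU$ and $\Kcal_j\nabla\Bq_j$ are $O(N)$, by Lemmas \ref{apriori} and \ref{qlemma}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{twosided}]
The upper bounds follow from Theorem \ref{main} and $|\nabla\Bq_j|\lesssim1/a$. Let $\Lambda=\|\nabla\Bu\|_{L^\infty(\tO)}$. Differentiating $\Bu=\Bpsi_i$ along $\p D_i$ shows that the constant skew matrix $\nabla\Bpsi_i$ is $O(\Lambda)$. Integrating across the gap gives $|\Bu-\Bpsi_i|\lesssim\Lambda d$ in $\Pi$, and so $|\Bpsi|\lesssim\Lambda d$ there. At the points $(0,0)$ and $(0,a)$ this yields $|\beta_1|+|\beta_2|+a|\beta_3|\lesssim a^2\Lambda$. By \eqref{schur}, $|\Kcal_j|\lesssim a\Lambda$.

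In the free space problem, let $\Lambda'=\|\nabla\BU\|_{L^\infty(D^e)}$. If $\BH$ is rigid, then $(1-\chi)\BH\in X_0$, so all $\Jcal_j$ and $\Kcal_j$ vanish. Otherwise $\hatna\BH$ is a nonzero analytic function, and $\|\hatna\BH\|_{L^2(D_1)}$ has a positive lower bound independent of $\Ge$. Now $\Lcal\BU=0$ in $D_1$, and the tangential derivative of $\BU$ on $\p D_1$ is at most $\Lambda'$. The Dirichlet principle in $D_1$ gives $\|\hatna\BH\|_{L^2(D_1)}=\|\hatna\BU\|_{L^2(D_1)}\lesssim\Lambda'$. Thus $\Lambda\le\Lambda'+CN\le C(\BH)\Lambda'$.
\end{proof}

Let us compare this with the earlier proofs. In \cite{BLL,KY,LX,DLTZ} the solution is split into solutions of several Dirichlet problems, and each is estimated pointwise. For a unit relative translation, the interpolation leaves a residual of order $\delta^{-3/2}$ in \eqref{Ltheta}, which is too large for Proposition \ref{gap}. The correction terms of \cite{LX,DLTZ} serve to cancel this residual. In \cite{KY} it is avoided by subtracting a multiple of $\Bq_j$, which requires estimates of two tangential derivatives of $\Bq_j$ on $\p D$. The actual relative motion, however, is $O(\delta^{1/2})$, and Step 1 shows this without any pointwise estimate in the gap. So no cancellation is needed, and Proposition \ref{gap} is used only once. That proposition is known in substance, through the energy iteration (see \cite{BLL} and \cite[Lemma 4.14]{KY}). We prove it directly below.

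\subsection{Proof of Proposition \ref{integrals}}\label{sub:int}

Let $\Bv_j=\theta\Psi_j$ and $\Bw_j=\Bv_j-\Bh_j\in X_0$. By \eqref{Ltheta} and \eqref{geom}, $\|\delta\Lcal\Bv_j\|^2_{L^2(\tO)}\lesssim\int_{\tO}\delta^{-1}\lesssim1$. So \eqref{hj} and \eqref{hardy} give
$$
\Ecal[\Bw_j]=\Ecal(\Bv_j,\Bw_j)=-\int_{\tO}\Lcal\Bv_j\cdot\Bw_j\lesssim\|\Bw_j/\delta\|_{L^2(\tO)}\lesssim\Ecal[\Bw_j]^{1/2}.
$$
Thus $\Ecal[\Bw_j]\lesssim1$. Since also $\|\nabla\Bv_j\|_{L^1(\tO)}\lesssim\int_{\tO}\delta^{-1}\lesssim1$, we obtain from \eqref{bounds} that
$$
\Jcal_j=\Ecal(\Bw_j,\chi\BH)-\Ecal(\Bv_j,\chi\BH)=O(N).
$$
The field $\Bh_3+\frac12\Psi_3$ vanishes in $D_1$ and equals $\Psi_3$ in $D_2$, so \eqref{korn} gives $\Ical_{33}\gtrsim1$.

By orthogonality,
$$
\Ical_{jk}=\Ecal(\Bv_j,\Bv_k)-\Ecal(\Bw_j,\Bw_k)=\int_\Pi\Cbb\nabla\Bv_j:\nabla\Bv_k+O(1).
$$
In $\Pi$, \eqref{dtheta} and $f_i'=\kappa_iy+O(y^2)$ show that
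$$
d\,\nabla\Bv_j=A_j+yB_j(\theta)+O(d),\qquad A_j=\Psi_j(0)\otimes\Be_1,
$$
where $B_j$ is a bounded matrix that depends on $\theta$ alone. The matrix $(\Cbb A_j:A_k)$ is $\diag(\lambda+2\mu,\mu,0)$. Use $(\theta,y)\in(-\frac12,\frac12)\times(-L,L)$ as coordinates in $\Pi$. The Jacobian is $d$, so
$$
\Ical_{jk}=(\Cbb A_j:A_k)\int_{-L}^L\frac{dy}{d(y)}+b_{jk}\int_{-L}^L\frac{y\,dy}{d(y)}+O(1)
$$
with bounded constants $b_{jk}$. By \eqref{taylor},
$$
\frac1d=\frac1{d_0}-\frac{\omega y^3}{d_0^2}+O(|y|^{\sigma-1}),\qquad \frac yd=\frac y{d_0}+O(1).
$$
The terms $y^3/d_0^2$ and $y/d_0$ are odd and integrate to zero, which is why no logarithm appears. The first integral is therefore $\pi/(\kappa a)+O(1)$, and the second is $O(1)$. \qed

\subsection{Proof of Proposition \ref{gap}}\label{sub:gap}

We may assume $|\Lcal\Bw|\le1/\delta$ in $\tO$. Extend $\Bw$ by zero, and let $\|\cdot\|$ be the norm of $L^2(\tO)$. For every positive Lipschitz function $\rho$, testing with $\rho^2\Bw$ gives
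$$
\Ecal[\rho\Bw]=-\int_{\tO}\rho^2\,\Lcal\Bw\cdot\Bw+\int_{\tO}\Cbb(\Bw\otimes\nabla\rho):(\Bw\otimes\nabla\rho).
$$
By \eqref{hardy} the left-hand side controls $\|\rho\Bw/\delta\|^2$, and the first term on the right is at most $\|\rho\|\,\|\rho\Bw/\delta\|$. Hence
\begin{equation}\label{weighted}
\|\rho\Bw/\delta\|\le C_0\big(\|\rho\|+\big\||\nabla\rho|\Bw\big\|\big),
\end{equation}
with $C_0\ge1$ independent of $\rho$ and $\Ge$. The choice $\rho=1$ gives $\|\Bw/\delta\|\lesssim1$.

Now fix $\Bx_0=(x_0,y_0)\in\tO$, put $\delta_0=\delta(\Bx_0)$, and take
$$
\rho(\Bx)=\frac1{4C_0\delta_0+|\Bx-\Bx_0|}.
$$
Since $\delta\le2\delta_0+2|\Bx-\Bx_0|^2$, we have
\begin{equation}\label{rho}
\delta|\nabla\rho|=\delta\rho^2\le2\delta_0\rho^2+2\le\frac{\rho}{2C_0}+2 .
\end{equation}
Outside $\Pi$, where $\delta\gtrsim1$, this forces $\rho\lesssim1$. The sections of $\Pi$ have length $d\approx\delta$, so \eqref{rho} also gives
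$$
\int_\Pi\rho^2\lesssim\int_{-L}^L\Big(\frac{\delta_0}{(\delta_0+|y-y_0|)^2}+1\Big)dy\lesssim1 .
$$
Thus $\|\rho\|\lesssim1$. Inserting \eqref{rho} into \eqref{weighted} and absorbing $\frac12\|\rho\Bw/\delta\|$, we get
$$
\|\rho\Bw/\delta\|\le2C_0\big(\|\rho\|+2\|\Bw/\delta\|\big)\lesssim1 .
$$
On the disk $Q$ of \eqref{local} we have $\rho/\delta\approx\delta_0^{-2}$. So $\|\Bw\|_{L^2(Q\cap\tO)}\lesssim\delta_0^2$, and \eqref{local} gives $|\nabla\Bw(\Bx_0)|\lesssim1$. \qed

\section{Two equal disks and optimality of the rate}\label{sec:disk}

The main theorems are now proved. We add a short proof that the rate $\Ge^{-1/2}$ is attained. The next result was obtained in \cite[Theorem 6.4]{KY} under the assumption, in both parts, that $\alpha^*=(\lambda+\mu)/\mu$ is sufficiently small. In this section constants may depend on the loading, and $|S|$ is the Frobenius norm.

\begin{theorem}
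Let $D_1$ and $D_2$ be disks of equal radius, and let $\Bu$ solve the free space problem with $\BH=S\Bx$, where $S\ne0$ is a symmetric matrix.
\begin{itemize}
\item[(i)] If $S_{12}=0$ and $3\alpha^*|S|\le|S_{11}|$, then $|\p_1u_1(0)|\approx\Ge^{-1/2}$.
\item[(ii)] If $S_{11}=S_{22}=0$, then $|\p_1u_2(0)|\approx\Ge^{-1/2}$, whatever the Lam\'e constants.
\end{itemize}
In each case the other three entries of $\nabla\Bu(0)$ are bounded.
\end{theorem}

\begin{proof}
By \eqref{profile}, $\nabla\Bu(0)=\Ge^{-1}(\beta_1\Be_1+\beta_2\Be_2)\otimes\Be_1+O(1)$. Reflection in the $x$-axis and uniqueness give $\beta_2=0$ in case (i) and $\beta_1=0$ in case (ii). So it suffices to show that $|\beta_1|\gtrsim a$ and $|\beta_2|\gtrsim a$, respectively. We scale the radius to $1$ and put $t=1+\alpha^*>1$, so that $\alpha_2=(t-1)/(4\pi\mu t)$.

Write $\Bc_i=(c_i,0)$, so that $c_i^2=1+a^2$. On $\p D_i$ we have $|z\pm a|^2=2x(c_i\pm a)$. Hence $\zeta$ is constant there, and $x\nabla\zeta=-a(\Bx-\Bc_i)$. By \eqref{qform}, both $\Bq_1-\alpha_2a\Bx$ and $\Bq_2$ are rigid on each circle.\footnote{The linear part of $\Bq_2$ on the circles is thus a multiple of $(y,-x)$. It is printed as $(y,x)$ in \cite[Lemma 3.3]{KY}.} With $\Bphi=\p_\nu\Bu$, \eqref{hard} therefore gives
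$$
\int_{\p D}\Bphi\cdot\Bq_1=\alpha_2a\int_{\p D}\Bphi\cdot\Bx,\qquad \int_{\p D}\Bphi\cdot\Bq_2=0 .
$$
On the other hand, $\BU=\Scal_{\p D}[\Bphi]$ in $\Rbb^2$, by \eqref{weak} and Liouville's theorem. Differentiating, we find
$$
\Div\BU(\Bp_i)=-(\alpha_1-\alpha_2)\int_{\p D}\Bphi\cdot\Bn_i,\qquad
\rot\BU(\Bp_i)=-(\alpha_1+\alpha_2)\int_{\p D}\Bphi\cdot\Bn_i^\perp .
$$
The definitions of $\Bq_1$ and $\Bq_2$ then give
\begin{align*}
\int_{\p D}\Bphi\cdot\Bq_1&=U_1(\Bp_1)-U_1(\Bp_2)-\frac{(t-1)a}{2}\sum_i\Div\BU(\Bp_i),\\
\int_{\p D}\Bphi\cdot\Bq_2&=U_2(\Bp_1)-U_2(\Bp_2)+\frac{(t-1)a}{2t}\sum_i\rot\BU(\Bp_i).
\end{align*}
Let $\xi_i$ be the coefficient of $\Psi_3$ in $\Bpsi_i$, and let $\xi=(\xi_1+\xi_2)/2$. Since $\BU=\Bpsi_i-S\Bx$ in $D_i$, comparing the two computations yields
\begin{equation}\label{exact}
\frac{\beta_1}a=2S_{11}+(t-1)\tr S-\alpha_2\int_{\p D}\Bphi\cdot\Bx,\qquad
\frac{\beta_2}a=2\Big(S_{12}-\frac\xi t\Big).
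\end{equation}

The inclusions lie in the disk $|\Bx|\le R$, where $R=2+\Ge/2$. Let $\BT_S=\min(1,R^2/|\Bx|^2)\,S\Bx$. Then $\int|\nabla\BT_S|^2=2\pi R^2|S|^2$, and $\Ecal[\BT_S]\le2\pi\mu tR^2|S|^2$ by \eqref{divrot}. As $\BU+\BT_S$ is rigid in each $D_i$, it is orthogonal to $\BU$. Hence
\begin{equation}\label{pyth}
\Ecal[\BU]+\Ecal[\BU+\BT_S]=\Ecal[\BT_S].
\end{equation}

(i) By \eqref{weak} and \eqref{pyth},
$$
\Big|\int_{\p D}\Bphi\cdot\Bx\Big|=|\Ecal(\BU,\BT_I)|\le\Ecal[\BT_S]^{1/2}\Ecal[\BT_I]^{1/2}\le2\sqrt2\,\pi\mu tR^2|S| .
$$
So \eqref{exact} gives $|\beta_1/a-2S_{11}|\le(\sqrt2+R^2/\sqrt2)\,\alpha^*|S|\le5\alpha^*|S|$, and $|\beta_1|\ge a|S_{11}|/3$.

(ii) Here $\Div\BT_S$ vanishes for $|\Bx|<R$ and equals $4S_{12}R^2xy/|\Bx|^4$ for $|\Bx|>R$. So \eqref{divrot} gives $\Ecal[\BT_S]=2\pi\mu R^2(t+1)S_{12}^2$. In $D_i$ we have $\rot\BU=\rot(\BU+\BT_S)=2\xi_i$. By \eqref{divrot}, each term on the left of \eqref{pyth} is then at least $4\pi\mu(\xi_1^2+\xi_2^2)\ge8\pi\mu\xi^2$. Therefore
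$$
\frac{\xi^2}{t^2}\le\frac{R^2}4\cdot\frac{t+1}{2t^2}\,S_{12}^2 .
$$
Since $t+1<2t^2$ and $R\to2$ as $\Ge\to0$, \eqref{exact} gives $|\beta_2|\gtrsim a$.
\end{proof}

\section*{Conclusion}

The singular part of the gradient between two hard inclusions is their relative rigid motion divided by the width of the gap. The relative motion is determined by energies alone, and one weighted inequality bounds the rest of the gradient. The theorem of Kang and Yu, without its logarithmic error, follows because the gradients of their singular functions have the same leading terms. For two equal disks under shear, the rate $\Ge^{-1/2}$ is attained for all Lam\'e constants. For normal loadings, our lower bound still needs a restriction on the constants, as does that of \cite{KY}.

\end{document}
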